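\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}

\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\algmain}{\textnormal{\sffamily TwoThree}}
\newcommand{\twodots}{\mathinner{\ldotp\ldotp}}
\newcommand{\Ocomp}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Approximation of the smallest grammar via blocks of two or three letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following known theorem:
for a string of length $N$ over the alphabet $\{1,\ldots,N^c\}$,
whose smallest grammar has size $g$,
a grammar of size $\Ocomp(g+g\log(N/g))$ can be found deterministically in linear time.

The algorithm repeatedly cuts the text into blocks of two or three letters,
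using a single test to choose between the two lengths.
After two steps inside an LZ77 factor the cuts coincide with those in the source of the factor,
so each factor needs at most three new rules per phase.
The analysis uses no rebalancing, no compression of runs and no amortised count of rules.
The only result quoted without proof is linear-time suffix sorting.
\end{abstract}
\keywords{Grammar-based compression; Smallest grammar problem; SLP; LZ77}
\maketitle

\section{Introduction}

\subsection{Grammar-based compression}
A string can be stored as a context-free grammar that generates this string and nothing else.
Such a grammar may be exponentially shorter than the string,
and many problems can be solved on it directly, see the survey~\cite{Lohrey}.
As usual, we assume that every nonterminal has one rule and that the rules are acyclic,
which can always be achieved by deleting rules.
The \emph{size} of a grammar is the total length of its right-hand sides.
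We write $T$ for the input string, $N\geq 1$ for its length
and $g\leq N$ for the least size of a grammar generating it.
Computing $g$ is \textsf{NP}-hard~\cite{StorerSzymanski,Charikar}, so one looks for approximations.

\subsection{Approximation}
Grammars of size $\Ocomp(g+g\log(N/g))$ were first obtained by Rytter~\cite{Rytter}
and by Charikar et al.~\cite{Charikar}.
Both constructions append the LZ77 factors of $T$ one by one to a balanced grammar,
and most of their work goes into restoring the balance.

Sakamoto~\cite{Sakamoto} and Je\.z~\cite{JezRecompression} work in phases instead,
replacing pairs of letters and runs of one letter by new symbols.
Here the difficulty lies in the runs, as one run may need logarithmically many rules.
In~\cite{JezRecompression} they are paid for by transforming the optimal grammar alongside the text,
with a credit scheme and a system of markings on the input.

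The simplest proof known to us is a later one, also due to Je\.z~\cite{JezSimple}.
It pairs the letters of each LZ77 factor in the same way as the letters of its source,
that is, of the earlier occurrence from which the factor is copied.
The shortened text then inherits a factorisation, and the process is repeated.
This is the work closest to ours.

\subsection{Proposed approach: catching up with the source}
We scan the text from left to right and cut it into blocks by the following rule:
\begin{quote}
take the next three letters if the source has a cut at the corresponding place,
and otherwise take the next two.
\end{quote}
Suppose, for instance, that we stand at position $0$
and that the cuts of the source, shifted onto the current factor, fall at $1,4,7,10,\ldots$.
Then we cut at $2,4,7,10,\ldots$.
This is the worst that can happen: from any starting point the rule reaches a cut of the source
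in two steps, and it follows the source from then on.
So among the blocks that end in one factor, all but the first three are copies of earlier blocks.
We take this property as the definition of a factorisation, and it then reproduces itself from phase to phase.

\subsection{Advantages and disadvantages of the proposed approach}
The whole construction rests on one observation, Lemma~\ref{lem:cuts}.
The constants are explicit, and the grammar has logarithmic height.
On the other hand, unlike~\cite{JezRecompression}, we use the LZ77 factorisation and therefore suffix sorting.
Moreover, an analysis that uses only the number $z$ of LZ77 factors as a lower bound on $g$
cannot give a ratio $o(\log N)$, since Bille et al.~\cite{Bille} found strings with $g=\Omega(z\log N)$.

\subsubsection*{Comparison with Je\.z's pairing algorithm}
From~\cite{JezSimple} we take the plan of copying the parse of the source,
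the idea of passing the factorisation on to the next phase,
and the device of replacing a copying distance $1$ by $2$.
Blocks of length two or three are familiar from 2--3 trees and from edit-sensitive parsing~\cite{CormodeMuthukrishnan}.
The split of the phases at number $\log(N/g)$ is also used in~\cite{JezRecompression}.

What is new is the cutting rule and the invariant that goes with it.
In~\cite{JezSimple} the pairing has to satisfy three conditions,
which are enforced by trimming each factor at both ends, with backtracking at the right end.
The trimmed letters form a separate class of \emph{free letters}, with a pairing rule of their own.
A case analysis shows that a factor survives this treatment properly and releases at most six free letters per phase,
and the rules of the grammar are then charged to the free letters released during the whole run.
None of these steps is needed here.
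All letters are cut by the same rule, no decision is revised, factors are not trimmed,
and the cost of each phase is bounded on its own.

\subsubsection*{Note on computational model}
We use a RAM with words of $\Theta(\log N)$ bits, and as in~\cite{JezRecompression}
the input letters are numbers from $\{1,\ldots,N^c\}$ for a constant $c$.
Radix sort renames them to numbers from $\{1,\ldots,N\}$ in linear time.
For an arbitrary ordered alphabet $\Sigma$ a balanced search tree does this in additional time $\Ocomp(N\log|\Sigma|)$.
We quote one result~\cite{KSB}: \emph{the suffixes of a string of length $N$ over $\{1,\ldots,N\}$
can be sorted lexicographically in deterministic time $\Ocomp(N)$.}
Logarithms are binary.

\section{The algorithm}
The algorithm keeps a word $w$, initially equal to $T$.
The nonterminals that it creates become letters of $w$.
A \emph{loose factorisation} of $w$ is a partition of its positions $1,\ldots,|w|$ into nonempty intervals,
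called \emph{factors}, each with an integer \emph{shift} $s\geq1$, such that
\begin{equation}
\label{eq:loose}
i>s \quad\text{and}\quad w[i]=w[i-s]
\qquad\text{for all positions $i$ of the factor except the first three.}
\end{equation}
A factor may overlap its source.
Nothing is required of a factor of length at most three, and by default its shift is $1$.

\begin{algorithm}[H]
\caption{\algmain}
\label{alg:main}
\begin{algorithmic}[1]
\State $w\gets T$, $u\gets\epsilon$
\State compute a loose factorisation of $w$ \Comment{Lemma~\ref{lem:initial}}
\While{$w\neq\epsilon$}
  \State $t\gets0$, $K\gets\{0\}$ \Comment{$K$ is the set of cuts}
  \While{$t+3\leq|w|$} \label{line:cut begin}
    \State $d\gets\max(2,\text{ shift of the factor containing position }t+2)$
    \State \textbf{if} $t+3-d\in K$ \textbf{then} $t\gets t+3$ \textbf{else} $t\gets t+2$ \label{line:test}
    \State add $t$ to $K$ \label{line:cut end}
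  \EndWhile
  \State move the letters after position $t$ from $w$ to the front of $u$ \Comment{At most two letters} \label{line:tail}
  \State replace each block of $w$ by one letter and factorise the result \Comment{Lemma~\ref{lem:replace}} \label{line:replace}
\EndWhile
\State \Return the created rules and the start rule $S\to u$
\end{algorithmic}
\end{algorithm}

An iteration of the outer loop is called a \emph{phase}.

\subsection{Initial factorisation}
The first lemma is standard and we prove it for completeness.
The bound is from~\cite{Rytter,Charikar}, and the computation follows~\cite{CrochemoreIlie,KKP}.

\begin{lemma}
\label{lem:initial}
A loose factorisation of $T$ with $z\leq g$ factors can be computed in time $\Ocomp(N)$.
\end{lemma}
\begin{proof}
We use the LZ77 factorisation.
The factor starting at $i$ is the longest prefix of $T[i\twodots N]$ that also starts at some $i'<i$,
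and its shift is $i-i'$.
If there is no nonempty such prefix, the factor is the single letter $T[i]$.
Clearly~\eqref{eq:loose} holds.

Traverse the derivation tree of a smallest grammar in preorder,
without descending below nonterminals that were met before.
Each rule is expanded at most once, so the leaves of this traversal split $T$ into at most $g$ pieces.
Each piece is a single letter or has an earlier occurrence.
Hence a factor that starts in a piece reaches at least to the end of that piece, and so $z\leq g$.

To compute the factors, put the sorted suffixes of $T$ on a doubly linked list.
For $i=N,\ldots,1$, record the (at most two) current neighbours of $T[i\twodots N]$ and delete it from the list.
Among the suffixes starting before $i$, these neighbours are lexicographically closest to $T[i\twodots N]$,
so one of them has the longest common prefix with it.
Thus each factor is found by two letter-by-letter comparisons, in time proportional to its length.
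\end{proof}

\subsection{Cutting into blocks}
Fix a phase and let $0=t_0<t_1<\dots<t_m$ be the cuts
found in lines~\ref{line:cut begin}--\ref{line:cut end}.
They define the \emph{blocks} $B_j=w[t_{j-1}+1\twodots t_j]$, each of length two or three.
The blocks whose \emph{last} positions lie in the same factor form a \emph{group}.

\begin{lemma}
\label{lem:cuts}
For every group $B_\ell,\ldots,B_r$ of at least four blocks there is an $s'\geq1$ such that
\[
j>s' \quad\text{and}\quad B_j=B_{j-s'} \qquad\text{for all } \ell+3\leq j\leq r.
\]
With $d=\max(2,s)$, where $s$ is the shift of the factor, $s'$ is determined by $t_{r-s'}=t_r-d$.
\end{lemma}
\begin{proof}
Let the factor consist of the positions $p+1,\ldots,q$.
It contains $t_\ell,\ldots,t_r$, so $t_{\ell+1}\geq p+3$ and $t_{\ell+2}\geq p+5$.
Condition~\eqref{eq:loose} for $i=p+4$ gives $s\leq p+3$, and therefore $d\leq t_{\ell+1}$.

Call the numbers $t_0+d,\ldots,t_m+d$ \emph{marks}.
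Consecutive marks differ by two or three.
The first mark is at most $t_{\ell+1}$ and the last one exceeds $t_r$.
For $\ell\leq j<r$ the position $t_j+2$ lies in our factor,
so the step from $t_j$ tests in line~\ref{line:test} whether $t_j+3-d$ is a cut.
Cuts made later cannot change the answer, because they are at least $t_j+2$, while $t_j+3-d\leq t_j+1$.
Hence
\begin{equation}
\label{eq:rule}
t_{j+1}=
\begin{cases}
t_j+3 & \text{if $t_j+3$ is a mark,}\\
t_j+2 & \text{otherwise.}
\end{cases}
\end{equation}
Since no two marks are adjacent, it follows for these $j$ that
\begin{equation}
\label{eq:follow}
\text{if the first mark after $t_j$ is $t_j+2$ or $t_j+3$, then $t_{j+1}$ is this mark.}
\end{equation}

The premise of~\eqref{eq:follow} holds whenever $t_j$ is a mark.
It also holds for $j=\ell+1$ when $t_{\ell+1}$ is not a mark.
Indeed, in this case~\eqref{eq:rule} shows that $t_{\ell+1}=t_\ell+2$
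and that $t_\ell+3=t_{\ell+1}+1$ is not a mark either.
These two unmarked positions lie between two consecutive marks, so the next mark is $t_{\ell+1}+2$.
Thus $t_{\ell+2}$ is always a mark, and by induction $t_{\ell+2},\ldots,t_r$ are consecutive marks.
In other words, there is an $s'\geq1$ such that $t_j-d=t_{j-s'}$ for $\ell+2\leq j\leq r$.

So for $\ell+3\leq j\leq r$ the block $B_j$, moved $d$ positions to the left, is placed exactly on $B_{j-s'}$.
Its positions $i$ satisfy $p+6\leq i\leq q$, so $w[i]=w[i-d]$ by~\eqref{eq:loose}, applied twice if $s=1$.
Hence the two blocks are equal.
\end{proof}

\subsection{Replacing the blocks}
The conclusion of Lemma~\ref{lem:cuts} is condition~\eqref{eq:loose} for the sequence of blocks,
so it only remains to give the blocks names.

\begin{lemma}
\label{lem:replace}
If $w$ has a loose factorisation with at most $z$ factors,
then a phase takes time $\Ocomp(|w|)$ and creates at most $3z$ rules.
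It yields a word $w'$ of length $m\leq|w|/2$, in which $w'[j]$ has the rule $w'[j]\to B_j$,
together with a loose factorisation of $w'$ with at most $z$ factors.
\end{lemma}
\begin{proof}
Define $w'$ from left to right.
If $B_j$ is one of the first three blocks of its group, let $w'[j]$ be a fresh letter and create the rule $w'[j]\to B_j$.
Otherwise put $w'[j]=w'[j-s']$, with $s'$ from Lemma~\ref{lem:cuts}.
By induction the rule of this letter has the right-hand side $B_{j-s'}=B_j$.
The groups, with the shifts $s'$, form a loose factorisation of $w'$, and there are at most $z$ of them.

We store $K$ in a table that holds $j$ at index $t_j$.
Then the test in line~\ref{line:test} and the computation of each $s'$ take constant time,
and the rest of the phase consists of left-to-right scans.
\end{proof}

\section{Size of the grammar and running time}

\begin{theorem}
\label{thm:main}
\algmain{} runs in time $\Ocomp(N)$ and returns a grammar for $T$ of size at most
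\[
11g\left\lceil\log\frac Ng\right\rceil+2g
=\Ocomp\left(g+g\log\frac Ng\right),
\]
where $g$ is the size of the smallest grammar for $T$.
\end{theorem}
\begin{proof}
The word $wu$ derives $T$ at the start, and lines~\ref{line:tail} and~\ref{line:replace} preserve this.
At the end $w$ is empty, so the returned grammar generates $T$.
By Lemmas~\ref{lem:initial} and~\ref{lem:replace}, at the beginning of phase $k=0,1,\ldots$
the word $w$ has length at most $N/2^k$ and has at most $g$ factors.
In particular, the total running time is $\Ocomp(N)$.

Phase $k$ adds to the grammar at most $3g$ rules of length at most three,
and at most two letters of the start rule.
This is at most $11g$ symbols.
It is also at most $N/2^k$ symbols, because the new right-hand sides
and the letters moved to $u$ are disjoint parts of $w$.
Use the first bound for $k<h=\lceil\log(N/g)\rceil$ and the second for $k\geq h$.
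The size of the grammar is then at most
\[
11gh+\sum_{k\geq h}\frac{N}{2^k}=11gh+\frac{2N}{2^h}\leq 11gh+2g. \qedhere
\]
\end{proof}

The same proof gives the bound with the number $z$ of LZ77 factors in place of $g$.
Also, a letter of $w$ in phase $k$ has a derivation tree of height $k$, and $k\leq\log N$,
so the returned grammar has height at most $1+\log N$.

\end{document}
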